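\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\ninf}{n_\infty}
\newcommand{\cinf}{c_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathsf D}
\newcommand{\Q}{\mathsf Q}
\newcommand{\ix}[1]{\int_{\R^2}{#1}\;dx}
\newcommand{\imu}[1]{\int_{\R^2}{#1}\;d\mu}
\newcommand{\nrm}[2]{\|#1\|_{#2}}

\begin{document}

\title[Optimal rate for the Keller-Segel model]{A short proof of the optimal rate of convergence for the subcritical Keller-Segel model in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos and Dolbeault proved that, in self-similar variables, solutions of the planar parabolic-elliptic Keller-Segel system with mass below $8\pi$ converge in a weighted $L^2$ norm at an exponential rate which does not depend on the mass. We give a short proof of this theorem and remove its comparison assumption on the initial datum. The optimal spectral gap and the coercivity of the linearized free energy both follow, with explicit constants, from a single one-dimensional Hardy inequality. The nonlinear term is controlled by the dissipation of the free energy. No symmetrization, concentration-compactness or spectral theory is needed.
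\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the parabolic-elliptic Keller-Segel system
\[
\partial_tu=\Delta u-\nabla\cdot(u\,\nabla v)\,,\quad v=G_2*u\,,\quad G_2(x):=-\frac1{2\pi}\,\log|x|\,,\quad x\in\R^2\,,
\]
for a nonnegative density $u$ of mass $M\in(0,8\pi)$. Such a density spreads at the scale $R=\sqrt{1+2t}$. If we write $u(t,x)=R^{-2}\,n(\log R,x/R)$, the system becomes
\begin{equation}\label{RKS}
\partial_tn=\Delta n+\nabla\cdot(n\,x)-\nabla\cdot(n\,\nabla c)\,,\quad c=G_2*n\,,\quad n(0,\cdot)=n_0\,.
\end{equation}
Its \emph{free energy} and the corresponding \emph{dissipation} are
\[
F[n]:=\ix{n\left(\log n+\tfrac12|x|^2-\tfrac12c\right)}\,,\quad I[n]:=\ix{\left|2\,\nabla\sqrt n+\sqrt n\,(x-\nabla c)\right|^2}\,,
\]
with $I[n]=\infty$ if $\sqrt n\notin H^1_{\rm loc}$. We consider them on densities such that
\begin{equation}\label{cond}
n\ge0\,,\quad\left(1+|x|^2+|\log n|\right)n\in L^1(\R^2)\,,\quad\ix n=M\,.
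\end{equation}

By a \emph{solution} we mean, as usual, a free energy solution. This is a distributional solution $n\in C^0([0,\infty);L^1(\R^2))\cap L^\infty_{\rm loc}((0,\infty);L^3(\R^2))$ of \eqref{RKS} which satisfies \eqref{cond} at all times and
\begin{equation}\label{FreeEnergy}
F[n(t)]+\int_0^tI[n(s)]\,ds\le F[n_0]\quad\forall\,t\ge0\,.
\end{equation}
Blanchet, Dolbeault and Perthame \cite{BDP} constructed a free energy solution for every $n_0$ satisfying \eqref{cond}, and these are the solutions studied in \cite{CD}. See \cite{EM} for their uniqueness and regularity.

Stationary states are given by
\begin{equation}\label{Stat}
\ninf=M\,\frac{e^{\cinf-|x|^2/2}}{\ix{e^{\cinf-|x|^2/2}}}\,,\quad\cinf=G_2*\ninf\,.
\end{equation}
For each $M\in(0,8\pi)$, \eqref{Stat} has exactly one solution satisfying \eqref{cond}, and this solution is smooth and radial: see \cite{BKLN,BDP} or \cite[Theorem~4.1]{EM}. Being radial and superharmonic, $\cinf$ is maximal at the origin, so that $0<\ninf(x)\le\ninf(0)\,e^{-|x|^2/2}$.

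Convergence of $n(t)$ to $\ninf$ was shown without a rate in \cite{BDP}. Exponential rates were obtained for small masses in \cite{BDEF}, and for radial solutions, in Wasserstein distance, in \cite{CC}. The whole subcritical range was reached by Campos and Dolbeault \cite[Theorem~1]{CD}. They proved the following result under the additional assumption that the decreasing rearrangement of $n_0$ is less concentrated than a stationary state with mass in $(M,8\pi)$.

\begin{Thm}\label{Thm:Main}
Let $M\in(0,8\pi)$ and let $n_0\in L^2(\ninf^{-1}dx)$ be nonnegative, with mass $M$. Then every solution of \eqref{RKS} satisfies
\[
\int_{\R^2}|n(t,x)-\ninf(x)|^2\,\frac{dx}{\ninf(x)}\le C\,e^{-2t}\quad\forall\,t\ge0\,,
\]
where $C$ depends only on $M$ and on an upper bound $E$ for $\ix{n_0^2/\ninf}$.
\end{Thm}

The proof in \cite{CD} obtains uniform convergence from symmetrization, a comparison principle, Duhamel's formula and the convergence theorem of \cite{BDP}. It then determines the kernel of the linearized operator, shows by concentration-compactness that its spectrum is discrete, and locates the gap by Sturm-Liouville theory. A second concentration-compactness argument gives the coercivity of the linearized free energy. Ega\~na Fern\'andez and Mischler \cite{EM} dispensed with symmetrization and proved the optimal rate in $L^{4/3}(\R^2)$ for data with polynomial moments, taking the linear theory of \cite{CD} as an input. A spectral gap without the optimal constant also appears in \cite{BM}.

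We keep from \cite{CD,CDnote} the quadratic forms $\Q_1$ and $\Q_2$, and the idea of concluding by two applications of Gronwall's lemma to $\Q_1$. The rest is replaced by two observations. The first is that both linear estimates follow from the identity
\begin{equation}\label{Curvature}
-\Delta\log\ninf=2+\ninf
\end{equation}
and from the inequalities of Cauchy-Schwarz and Wirtinger. This argument is a real-variable form of H\"ormander's $\bar\partial$ estimate \cite{H}. That estimate has recently been combined with rotation invariance to obtain sharp Poincar\'e inequalities for finite particle systems: see Chafa\"\i\ \cite{Ch} for the Ginibre gas, Boutiah, Kinzebulatov and Madou \cite{BKM} for Keller-Segel particles, and the references in \cite{BKM}. What we add is a way of using the two terms of \eqref{Curvature} separately: the constant $2$ produces the gap, while $\ninf$ pays exactly for the nonlocal term. The second observation is that the nonlinear term is controlled by $I[n]$, which is integrable in time. Hence no $L^p$ bound that is uniform in time has to be proved.

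Besides textbook tools, we use only the above properties of $\ninf$ and the logarithmic Hardy-Littlewood-Sobolev inequality. Section~\ref{Sec:Uniform} contains the consequences of \eqref{FreeEnergy}. The linear estimates are established in Section~\ref{Sec:Gap}, which can be read independently. Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:LargeTime}.

Throughout the paper, $d\mu:=\ninf\,dx$, $\nrm\cdot p$ is the norm of $L^p(\R^2,dx)$, and $C$ denotes constants depending only on $M$ and $E$. The space $H^1(d\mu)$ consists of the functions $f\in H^1_{\rm loc}$ such that $f,\,\nabla f\in L^2(d\mu)$. By truncation and mollification, $C_c^\infty(\R^2)$ is dense in it.

\section{Uniform estimates}\label{Sec:Uniform}

We start with the classical bounds given by the free energy, as in \cite{BDP}.

\begin{Lemma}\label{Lem:Apriori}
Under the assumptions of Theorem~\ref{Thm:Main}, there is a constant $A=A(M,E)$ such that
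\[
\sup_{t\ge0}\ix{n\left(|x|^2+\log_+n\right)}\le A\quad\text{and}\quad\int_0^\infty I[n(t)]\,dt\le A\,.
\]
\end{Lemma}

\begin{proof}
The logarithmic Hardy-Littlewood-Sobolev inequality \cite{Be,CL} states that, under \eqref{cond},
\[
\ix{n\log n}+\frac2M\iint_{\R^2\times\R^2}n(x)\,n(y)\log|x-y|\;dx\,dy\ge-M\,(1+\log\pi-\log M)\,.
\]
Together with $-n\log n\le\frac14|x|^2\,n+e^{-|x|^2/4}$, it gives
\[
F[n]\ge\Big(1-\frac M{8\pi}\Big)\ix{n\log_+n}+\frac14\ix{|x|^2\,n}-C\,.
\]
The Gaussian bound on $\ninf$ shows that $\ix{(n_0^2+|x|^2\,n_0)}\le C$. Since $\log n_0\le n_0$ and $\log|x-y|\le|x|^2+|y|^2$, we get $F[n_0]\le C$. We conclude using \eqref{FreeEnergy}.
\end{proof}

We shall use two interpolation inequalities:
\begin{equation}\label{Interp}
\nrm{\nabla G_2*\rho}\infty\le C\,\nrm\rho1^{1/4}\,\nrm\rho3^{3/4}\,,\qquad\nrm n3^{3/4}\le C\,\nrm n1^{1/4}\,\nrm{\nabla\sqrt n}2\,.
\end{equation}
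For the first one, split the convolution at distance $R$. H\"older's inequality gives the bound $C\,(R^{1/3}\nrm\rho3+R^{-1}\nrm\rho1)$, which we optimize in $R$. The second one is the Gagliardo-Nirenberg inequality $\nrm w6\le C\,\nrm w2^{1/3}\nrm{\nabla w}2^{2/3}$ for $w=\sqrt n$.

The next lemma does not involve time. The truncation in its proof goes back to \cite{JL} (see also \cite[Section~2]{EM}), and the compactness argument is a static version of the one in \cite{BDP}.

\begin{Lemma}\label{Lem:Dissipation}
Let $\mathcal S$ be the set of nonnegative $n\in L^1\cap L^3(\R^2)$ with mass $M$ such that $\ix{n\,(|x|^2+\log_+n)}\le A$. For any $n\in\mathcal S$, with $c=G_2*n$, we have
\begin{equation}\label{Drift}
\nrm{\nabla c-\nabla\cinf}\infty\le C\,\nrm{n-\ninf}1^{1/4}\,\sqrt{1+I[n]}\,.
\end{equation}
Moreover, for any $\eta>0$ there is a constant $C_\eta=C_\eta(M,A)$ such that
\begin{equation}\label{Distance}
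\nrm{n-\ninf}1^{1/4}\le\eta+C_\eta\,I[n]\quad\forall\,n\in\mathcal S\,.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume that $I[n]<\infty$. By the triangle inequality,
\[
2\,\nrm{\nabla\sqrt n}2\le\sqrt{I[n]}+\sqrt A+\sqrt M\,\nrm{\nabla c}\infty\,,
\]
and the right hand side is finite by \eqref{Interp}. For $K>1$, write $n=n\,\mathbf 1_{\{n\le K\}}+n\,\mathbf 1_{\{n>K\}}$. The second piece has mass at most $A/\log K$, so \eqref{Interp} gives
\[
\nrm{\nabla c}\infty\le C\,\sqrt{K}+C\,(A/\log K)^{1/4}\,\nrm{\nabla\sqrt n}2\,.
\]
For $K=K(M,A)$ large enough, the last term can be absorbed, and we obtain
\begin{equation}\label{Fisher}
\nrm n3^{3/4}\le C\,\nrm{\nabla\sqrt n}2\le C\,\sqrt{1+I[n]}\,.
\end{equation}
Then \eqref{Drift} follows from \eqref{Interp} with $\rho=n-\ninf$.

Since $\nrm{n-\ninf}1\le2M$, in order to prove \eqref{Distance} it is enough to show that any sequence $(n_k)$ in $\mathcal S$ with $I[n_k]\to0$ has a subsequence converging to $\ninf$ in $L^1$. By \eqref{Fisher}, $\sqrt{n_k}$ is bounded in $H^1(\R^2)$. Moreover $|x|\sqrt{n_k}$ is bounded in $L^2$. By Rellich's theorem, a subsequence of $\sqrt{n_k}$ converges to some $w\ge0$, strongly in $L^2$ and weakly in $H^1$. Thus $n_k\to n:=w^2$ in $L^1$. As $n_k$ is bounded in $L^3$, the limit $n$ belongs to $\mathcal S$ by Fatou's lemma, and $\nabla G_2*n_k\to\nabla c$ uniformly by \eqref{Interp}. Passing to the limit in $I[n_k]\to0$, we find that
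\[
2\,\nabla w+w\,(x-\nabla c)=0\,.
\]
Hence $w\,e^{|x|^2/4-c/2}$ is constant. So $n$ solves \eqref{Stat}, and $n=\ninf$.
\end{proof}

Let us come back to a solution of \eqref{RKS} and set $N:=n/\ninf$, $\psi:=c-\cinf$. Since $\nabla\log\ninf=\nabla\cinf-x$, the equation takes the form
\begin{equation}\label{Flux}
\ninf\,\partial_tN=\nabla\cdot J\,,\quad J:=\nabla n+n\,(x-\nabla c)=\ninf\,(\nabla N-N\,\nabla\psi)\,.
\end{equation}
The only purpose of the next lemma is to justify the energy identity of Section~\ref{Sec:LargeTime}.

\begin{Lemma}\label{Lem:Regularity}
Under the assumptions of Theorem~\ref{Thm:Main}, for any $T>0$ we have
\[
N\in C^0\big([0,T];L^2(d\mu)\big)\cap L^2\big(0,T;H^1(d\mu)\big)\quad\text{and}\quad\partial_tN\in L^2\big(0,T;H^1(d\mu)'\big)\,.
\]
\end{Lemma}

\begin{proof}
By Lemmas~\ref{Lem:Apriori} and~\ref{Lem:Dissipation}, $b(t):=\nrm{\nabla\psi(t)}\infty$ belongs to $L^2(0,T)$. Both $n$ and $n\,(x-\nabla c)$ are in $L^2_{\rm loc}((0,\infty)\times\R^2)$. So is $\nabla n$, by interior regularity for the heat equation, and the chain rule can therefore be used locally in \eqref{Flux}.

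Let $\beta(s):=2\int_0^s\min\{\sigma,K\}\,d\sigma$ and $0\le\chi\in C_c^\infty(\R^2)$. We test \eqref{Flux} with $\beta'(N)\,\chi$. Using $2\,N\,\nabla\psi\cdot\nabla N\le|\nabla N|^2+b^2N^2$ and $\nrm J1\le\sqrt{M\,I[n]}$, we get
\[
\frac d{dt}\imu{\beta(N)\,\chi}+\int_{\{N<K\}}|\nabla N|^2\,\chi\;d\mu\le b^2\imu{\beta(N)\,\chi}+2K\,\nrm{\nabla\chi}\infty\sqrt{M\,I[n]}
\]
for a.e.\ $t>0$. The first integral is continuous up to $t=0$, because $\beta$ is Lipschitz and $n$ is continuous in $L^1$. Apply Gronwall's lemma, let $\chi\uparrow1$ with $\nrm{\nabla\chi}\infty\to0$, and then let $K\to\infty$. This yields
\[
\imu{N(t)^2}+\int_0^t\!\imu{|\nabla N|^2}\,ds\le E\,e^{\int_0^Tb^2\,ds}\quad\forall\,t\in[0,T]\,.
\]
Hence $\nabla N-N\,\nabla\psi\in L^2(0,T;L^2(d\mu))$, and \eqref{Flux} gives the statement on $\partial_tN$. Continuity in $L^2(d\mu)$ follows by the Lions-Magenes lemma.
\end{proof}

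\section{Spectral gap and coercivity of the linearized free energy}\label{Sec:Gap}

Let $\mathcal H:=\{f\in L^2(d\mu):\imu f=0\}$. To $f\in\mathcal H$ we associate $\psi:=G_2*(f\,\ninf)$. Since the kernel $G_2(x-y)$ belongs to $L^2(d\mu\otimes d\mu)$, the map $f\mapsto\psi$ is bounded and symmetric in $L^2(d\mu)$. As in \cite{CD,CDnote}, the linearized free energy and the linearized dissipation are
\[
\Q_1[f]:=\imu{f\,(f-\psi)}\quad\text{and}\quad\Q_2[f]:=\imu{|\nabla(f-\psi)|^2}\,.
\]
We first prove a Hardy inequality and then deduce from it both estimates on $\Q_1$.

\subsection{A Hardy inequality}

Regard $\ninf$ as a function of $r=|x|$ and let $U(r):=-\,r\,\ninf'(r)/\ninf(r)$. Then \eqref{Curvature} reads
\[
U'=r\,(2+\ninf)\,,\quad U(0)=0\,.
\]
Thus, for any $m\ge0$, there is a unique $r_m\ge0$ such that $U(r_m)=m$, and $r_0=0$. The following proof uses the classical method for weighted Hardy inequalities; see for instance~\cite{Mu}.

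\begin{Lemma}\label{Lem:Hardy}
If $m\ge0$, $\phi\in C^1([0,\infty))$ and $\phi(r_m)=0$, then
\[
\int_0^\infty\phi^2\,\ninf\,r^{m-1}\,dr\le\int_0^\infty\frac{|\phi'|^2}{2+\ninf}\,\ninf\,r^{m-1}\,dr\,.
\]
\end{Lemma}

\begin{proof}
By the Cauchy-Schwarz inequality,
\[
\phi(r)^2\le|U(r)-m|\;\left|\int_{r_m}^r\frac{|\phi'(s)|^2}{U'(s)}\,ds\right|\,.
\]
Let $W:=r^m\,\ninf$, so that $W'=(m-U)\,\ninf\,r^{m-1}$. We have $\int_s^\infty|W'|\,dr=W(s)$ if $s>r_m$, and $\int_0^s|W'|\,dr=W(s)$ if $0<s<r_m$. Multiply the above inequality by $\ninf\,r^{m-1}$, integrate in $r$ and exchange the integrals. The right hand side becomes $\int_0^\infty|\phi'|^2\,W/U'\,ds$, as claimed.
\end{proof}

We now separate radial and angular parts, as is usual for radial measures \cite{Bo}. In polar coordinates $(r,\theta)$, let
\[
\bar f(r):=\frac1{2\pi}\int_0^{2\pi}f(r,\theta)\,d\theta\,,\quad f^\perp:=f-\bar f\,,\quad\D f:=\partial_rf+\frac{f^\perp}r\,.
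\]

\begin{Corollary}\label{Cor:Poincare}
For any $f\in C^1(\R^2)$, we have
\[
\imu{|f-\bar f(r_2)|^2}\le\ix{\frac{\ninf}{2+\ninf}\,|\D f|^2}\,.
\]
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{Lem:Hardy} with $m=2$ to $\phi=\bar f-\bar f(r_2)$, and with $m=0$ to $\phi=r\,f^\perp(r,\theta)$ for each $\theta$. After integrating in $\theta$, we get
\[
\imu{|\bar f-\bar f(r_2)|^2}\le\imu{\frac{|\bar f'|^2}{2+\ninf}}\,,\quad\imu{|f^\perp|^2}\le\imu{\frac{|\partial_rf^\perp+f^\perp/r|^2}{2+\ninf}}\,.
\]
The sum of these inequalities is the claim, because $f^\perp$ and $\partial_rf^\perp$ have zero average on each circle.
\end{proof}

\subsection{The two linear estimates}

Inequality \eqref{Gap} below is the spectral gap inequality of \cite{CD}. Inequality \eqref{Coercivity} is an explicit version, on $\mathcal H$, of the coercivity estimate of that paper.

\begin{Thm}\label{Thm:Gap}
Let $\kappa:=1+\frac12\,\ninf(0)$. For any $f\in\mathcal H$ we have $\imu{f\,\psi}=\nrm{\nabla\psi}2^2$ and
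\begin{equation}\label{Coercivity}
\Q_1[f]\le\imu{f^2}\le\kappa\,\Q_1[f]\,.
\end{equation}
If in addition $f\in H^1(d\mu)$, then
\begin{equation}\label{Gap}
\Q_1[f]\le\Q_2[f]\,.
\end{equation}
\end{Thm}

\begin{proof}
Assume first that $f\in\mathcal H\cap C_c^\infty(\R^2)$ and let $h:=f-\psi$. As $f\,\ninf$ has zero integral, the smooth function $\psi$ satisfies $\psi=O(|x|^{-1})$ and $\nabla\psi=O(|x|^{-2})$ at infinity. An integration by parts gives $\imu{f\,\psi}=\nrm{\nabla\psi}2^2$, so that
\[
\Q_1[f]=\imu{f^2}-\nrm{\nabla\psi}2^2\,.
\]

\smallskip\noindent\emph{Step 1. Comparison of $\D$ and $\nabla$.} By Wirtinger's inequality, any smooth function $g$ satisfies
\[
\int_0^{2\pi}\Big(|\partial_rg|^2+\frac{|g^\perp|^2}{r^2}\Big)\,d\theta\le\int_0^{2\pi}|\nabla g|^2\,d\theta\quad\forall\,r>0\,.
\]
We deduce that
\begin{equation}\label{Wirtinger}
\imu{|\D h|^2}\le2\imu{|\nabla h|^2}\quad\text{and}\quad\ix{|\D\psi|^2}\le\nrm{\nabla\psi}2^2\,.
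\end{equation}
The first inequality uses $(a+b)^2\le2\,(a^2+b^2)$. For the second one, we expand the square. The cross term is $\int_0^{2\pi}\!\int_0^\infty\partial_r\big(|\psi^\perp|^2\big)\,dr\,d\theta$, which is zero since $\psi^\perp$ vanishes at the origin and at infinity.

\smallskip\noindent\emph{Step 2. Coercivity.} We have $\ninf/(2+\ninf)\le1-1/\kappa$. By Corollary~\ref{Cor:Poincare} applied to $\psi$ and by \eqref{Wirtinger},
\[
\nrm{\nabla\psi}2^4=\left(\imu{f\,\big(\psi-\bar\psi(r_2)\big)}\right)^2\le\Big(1-\frac1\kappa\Big)\,\nrm{\nabla\psi}2^2\imu{f^2}\,.
\]
Hence $\nrm{\nabla\psi}2^2\le(1-1/\kappa)\imu{f^2}$, which proves \eqref{Coercivity}.

\smallskip\noindent\emph{Step 3. The gap.} Since $f$ has zero average, $\imu{f^2}\le\imu{|f-\bar f(r_2)|^2}$. We apply Corollary~\ref{Cor:Poincare} to $f=h+\psi$ and use the Cauchy-Schwarz inequality in the form
\[
\frac{(a+b)^2}{2+\ninf}\le\frac{a^2}2+\frac{b^2}{\ninf}\,,
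\]
with $a=\D h$ and $b=\D\psi$. Together with \eqref{Wirtinger}, this gives
\[
\imu{f^2}\le\frac12\imu{|\D h|^2}+\ix{|\D\psi|^2}\le\Q_2[f]+\nrm{\nabla\psi}2^2\,,
\]
which is \eqref{Gap}.

\smallskip Finally, $\mathcal H\cap C_c^\infty(\R^2)$ is dense in $\mathcal H$ and in $\mathcal H\cap H^1(d\mu)$. Along an approximating sequence, Step~2 applied to differences shows that $\nabla\psi$ converges in $L^2(dx)$, hence in $L^2(d\mu)$. All statements therefore pass to the limit.
\end{proof}

\section{Large time behavior: proof of Theorem~\ref{Thm:Main}}\label{Sec:LargeTime}

Let $f:=N-1=(n-\ninf)/\ninf$. By Lemma~\ref{Lem:Regularity} and mass conservation, $f(t)\in\mathcal H$. The associated potential is $\psi=c-\cinf$, and \eqref{Flux} reads
\[
\ninf\,\partial_tf=\nabla\cdot\big[\ninf\,\big(\nabla(f-\psi)-f\,\nabla\psi\big)\big]\,.
\]
We write $\Q_i(t)$ for $\Q_i[f(t)]$. The map $f\mapsto f-\psi$ is symmetric in $L^2(d\mu)$ and, by Theorem~\ref{Thm:Gap}, bounded from $\mathcal H\cap H^1(d\mu)$ to $H^1(d\mu)$. By Lemma~\ref{Lem:Regularity} and a mollification in time, $\Q_1$ is therefore absolutely continuous on each interval $[0,T]$, and its derivative is obtained by testing the equation with $2\,(f-\psi)$:
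\[
\Q_1'=-\,2\,\Q_2+2\imu{f\,\nabla\psi\cdot\nabla(f-\psi)}\le-\,2\,\Q_2+2\,\delta\,\sqrt{\Q_1\,\Q_2}\,.
\]
Here $\delta:=\sqrt\kappa\,\nrm{\nabla\psi}\infty$, and we have used \eqref{Coercivity}. By \eqref{Gap}, $\sqrt{\Q_2}=\sqrt{\Q_1}+\sigma$ for some $\sigma\ge0$, so that
\[
\Q_1'\le(-2+2\,\delta)\,\Q_1-2\,\sigma^2+2\,\delta\,\sigma\sqrt{\Q_1}\le\big(-2+2\,\delta+\tfrac12\,\delta^2\big)\,\Q_1\,.
\]
Let $\eps(t):=\nrm{n(t)-\ninf}1^{1/4}$. Since $\eps\le(2M)^{1/4}$, \eqref{Drift} shows that
\[
2\,\delta+\tfrac12\,\delta^2\le C\,\eps\,\big(1+I[n]\big)\le C_1\,\big(\eps+I[n]\big)
\]
for some $C_1=C_1(M,E)$. As $\Q_1(0)\le E$, Gronwall's lemma and Lemma~\ref{Lem:Apriori} give
\begin{equation}\label{Gronwall}
\Q_1(t)\le C\,\exp\Big(-2\,t+C_1\int_0^t\eps(s)\,ds\Big)\quad\forall\,t\ge0\,.
\end{equation}

We use this estimate twice. First, \eqref{Distance} with $\eta=1/C_1$ and Lemma~\ref{Lem:Apriori} show that $C_1\int_0^t\eps\,ds\le t+C$, so that $\Q_1(t)\le C\,e^{-t}$. By the Cauchy-Schwarz inequality and \eqref{Coercivity}, it follows that
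\[
\eps(t)^8\le M\imu{f^2}\le M\,\kappa\,\Q_1(t)\le C\,e^{-t}\,.
\]
Hence $\int_0^\infty\eps\,ds\le C$, and \eqref{Gronwall} now gives $\Q_1(t)\le C\,e^{-2t}$. Since
\[
\int_{\R^2}|n-\ninf|^2\,\frac{dx}{\ninf}=\imu{f^2}\le\kappa\,\Q_1(t)\,,
\]
Theorem~\ref{Thm:Main} is proved.\qed

\section{Concluding remarks}

We end with some comments on the method.
\begin{enumerate}
\item For $f=\phi(r)\,e^{-ik\theta}$ with $k=0$ or $k=1$, one has $|\D f|=2\,|\bar\partial f|$. On these two modes, Corollary~\ref{Cor:Poincare} is H\"ormander's estimate for the weight $\ninf$, whose curvature is given by \eqref{Curvature}. Wirtinger's inequality takes care of the other modes, which is why no complex analysis is needed.

\item Equality holds in \eqref{Gap} for $f=\partial_{x_1}\log\ninf$, since then $f-\psi=-x_1$ and $\Q_1[f]=\Q_2[f]=M$. As observed in \cite{CD}, this mode comes from translations. For $a\neq0$, the solution $\ninf(x-e^{-t}a)$ has first moment $M\,e^{-t}a$, so the rate in Theorem~\ref{Thm:Main} is optimal.

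\item If $f$ is radial, then $\D h=\partial_rh$ and the factor $2$ in \eqref{Wirtinger} disappears. Step~3 gives $2\,\Q_1\le\Q_2$. Writing $\sqrt{\Q_2}=\sqrt{2\,\Q_1}+\sigma$ in Section~\ref{Sec:LargeTime}, we recover the rate $e^{-4t}$ found in \cite{CD} for radial solutions.

\item The only non-constructive step is \eqref{Distance}, which is also the only place where the uniqueness of $\ninf$ is used.
\end{enumerate}

\end{document}
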